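\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Risk}{\mathfrak R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Poisson Deconvolution of Discrete Signals\\ from a Bounded Number of Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

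\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a uniform distribution on $k$ points of $\R^d$ from Poisson counts of its blurred image, recorded on $m$ bins with exposure $t$. Hundrieser, Manole, Litskevich and Munk showed that the minimax Wasserstein risk has order $t^{-1/2k}$ when $m$ grows polynomially faster than $t^{d/2}$. They conjectured that a fixed number of bins suffices for Gaussian blur. We prove this in every dimension, for all analytic kernels and all compactly supported kernels with $k$ integrable derivatives. For the class of kernels with $s<k$ derivatives, $k\ge2$, the exact requirement is $m\gtrsim t^{d/(2s+2)}$. We also obtain two sharp bin counts: $2k$ bins per axis for an axis-aligned Gaussian kernel, and $2kd+1$ generically placed pixels for a general analytic kernel. In all these designs, local rates hold without any separation assumption. Each atom is recovered to an explicit accuracy determined by its distances to the other atoms, and this accuracy is optimal at every univariate or collinear signal. For a class of kernels that includes all Gaussians, binning costs only constant factors at every signal and in every dimension.
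\end{abstract}

\section{Introduction}\label{sec:intro}

In photon-limited imaging, an object is blurred by an optical system and then recorded as random counts on the pixels of a detector. When the object consists of a few equally bright emitters, as in fluorescence microscopy, the task is to locate them. Two resources limit the accuracy: the exposure and the number of pixels. An experimenter can often increase the first, while the second is set by the hardware.

A minimax theory for this problem was developed by \citet{HMLM}, to whom we refer as HMLM. They found the optimal global rate and showed that it improves for signals made of separated clusters. Their rates require the number of pixels to grow polynomially with the exposure. For a fixed detector they proved consistency on the real line, and they conjectured that the optimal rate persists for Gaussian blur. They also left open the case of a fixed multivariate detector, of analytic kernels such as the Airy pattern, and of clusters that approach each other quickly.

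This paper determines how many bins the optimal rates require, and it removes the separation condition from the local theory. Binning is a known linear operation, so it need not be treated as a source of bias. What matters is whether it can cancel the difference between two blurred signals. We show that smoothness of the kernel prevents such cancellation, even when atoms collide.

\subsection{Problem Setting}

Fix $d,k\ge1$ and a compact convex set $\Theta\subset\R^d$ with non-empty interior. Let $\U_k(\Theta)$ be the set of measures $\mu=\frac1k\sum_{i=1}^k\delta_{\theta_i}$ with $\theta_i\in\Theta$, repetitions allowed. Let $K$ be a known probability density on $\R^d$, and let $B_1,\dots,B_m$ be disjoint Borel sets of positive measure in a compact window $\Omega$. For an exposure $t\ge1$ we observe independent counts
\begin{equation}\label{eq:model}
X_j\sim\mathrm{Poi}\big(t\lambda_j(\mu)\big),\qquad \lambda_j(\mu)=\int_{B_j}K*\mu(x)\,dx,\qquad j=1,\dots,m.
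\end{equation}
Our first theorem uses the following conditions.

\begin{assumption}\label{as:bins}
The bins partition $\Omega$, which has non-empty interior, and $\diam B_j\le h:=C_\Omega m^{-1/d}$ for all $j$.
\end{assumption}

\begin{assumption}\label{as:kernel}
The kernel is of one of two types.
\begin{enumerate}
\item $K$ has compact support, $\Theta+\supp K\subseteq\Omega$, and $K$ lies in the Sobolev space $W^{s,1}(\R^d)$ for some $s\in\{0,\dots,k\}$.
\item $K$ is real-analytic on $\R^d$. In this case we set $s=k$.
\end{enumerate}
\end{assumption}

Type (ii) contains the Gaussian and Cauchy kernels and all band-limited kernels, including the Airy pattern. HMLM treat Gaussian kernels and certain compactly supported kernels which they call \emph{regular}. Regular kernels are Lipschitz and split off a $C^k$ factor along one direction. They are therefore of type (i), with $s=1$ in general and $s=k$ when $d=1$.

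For lower bounds that are uniform over the bins we use one more notion. We call $K$ \emph{flat} if $K\in C^k$ and, for some constant $C$,
\begin{equation}\label{eq:flat}
|\partial^\alpha K|\le C K^{1-|\alpha|/2k}\quad\text{on }\Omega-\Theta,\qquad |\alpha|\le k.
\end{equation}
Every positive $C^k$ kernel is flat, and so is $K(x)\propto(1-\|x\|^2)_+^{N}$ for $N\ge2k$.

\subsection{Theory: Main Results}

We start with the global minimax risk in the Wasserstein distance,
\[
\Risk_{t,m}=\inf_{\tilde\mu}\sup_{\mu\in\U_k(\Theta)}\E_\mu W_1(\tilde\mu,\mu).
\]
Theorem 1 of HMLM states that $\Risk_{t,m}\asymp t^{-1/2k}$ for Gaussian and regular kernels, provided that $m\ge t^{(d+\gamma)/2}$ for some $\gamma>0$.

\begin{theorem}[Global minimax risk]\label{thm:global}
Let Assumptions \ref{as:bins} and \ref{as:kernel} hold, and fix $\gamma>0$. There is a constant $m_0$, independent of $t$ and of the partition, such that
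\begin{equation}\label{eq:mcond}
\Risk_{t,m}\lesssim t^{-1/2k}\qquad\text{whenever}\qquad
m\ge\begin{cases}m_0,& s=k,\\ \gamma\, t^{d/(2s+2)},& s<k.\end{cases}
\end{equation}
The reverse inequality holds for flat kernels and for regular kernels. For any other kernel with $s=k$, it holds with a constant depending on the bins.
\end{theorem}

Thus a bounded number of bins suffices for every Gaussian kernel, and for every kernel of HMLM when $d=1$. For their remaining kernels, $m\gtrsim t^{d/4}$ suffices. The growth condition in \eqref{eq:mcond} cannot be relaxed at all.

\begin{theorem}[Sharpness for rough kernels]\label{thm:rough}
Let $k\ge2$, $0\le s<k$, $\Theta=[-1,1]^d$ and $\Omega=[-2,2]^d$. Partition $\Omega$ into a regular grid of $m_n$ cubes, where $m_n=o(t_n^{d/(2s+2)})$. Then there is a kernel satisfying Assumption \ref{as:kernel}(i) with this $s$ such that
\[
\limsup_{n\to\infty}\;t_n^{1/2k}\,\Risk_{t_n,m_n}=\infty .
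\]
If $s\le k-2$, the kernel can be taken in $C^s$. If $s=1$, $k\ge3$ and $d\ge2$, it can be taken regular.
\end{theorem}

In particular, for $d\ge2$ and $k\ge3$, the exact condition under which Theorem 1 of HMLM holds for their whole kernel class is $m\gtrsim t^{d/4}$.

We next ask how small a fixed detector can be. An $n_1\times\dots\times n_d$ \emph{grid} consists of all products of $n_a$ adjacent bounded intervals on the axes $a=1,\dots,d$. The intervals may have any lengths and positions.

\begin{theorem}[Sharp bin counts]\label{thm:counts}\leavevmode
\begin{enumerate}
\item Let $K$ be Gaussian with diagonal covariance, and let the bins form a grid. If $\min_a n_a\ge2k$, then $\Risk_{t,m}\asymp t^{-1/2k}$ for every $\Theta$. If $\min_a n_a<2k$, then model \eqref{eq:model} is not identifiable once $\Theta$ contains a sufficiently large ball about the origin.
\item Let $K$ be analytic, let $B$ be a bounded Borel set of positive measure, and let $m=2kd+1$. For Lebesgue-almost every $(x_1,\dots,x_m)$ such that the bins $B_j=x_j+B$ are disjoint, $\Risk_{t,m}\asymp t^{-1/2k}$. For $m=2kd$, there are an analytic kernel, a cube $B$ and a non-empty open set of positions for which the model is not identifiable.
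\end{enumerate}
The upper bounds are attained by the maximum likelihood estimator. Constants may depend on the bins.
\end{theorem}

Part (i) proves the conjecture in Section 5 of HMLM. Their consistency result for the Gaussian kernel is univariate and uses $4k+1$ bins of equal length. The count in part (ii) is within a factor $2+1/kd$ of what any detector needs, since no open subset of $\R^{kd}$ maps continuously and injectively into $\R^m$ for $m<kd$.

We turn to local rates. Call a design \emph{admissible} if it is covered by an upper bound of Theorem \ref{thm:global} or \ref{thm:counts}, and let $\hat\mu=\frac1k\sum_i\delta_{\hat\theta_i}$ be the corresponding estimator of Section \ref{sec:est}. For $\epsilon>0$, let $\rho_i(\mu,\epsilon)$ be the unique $\rho>0$ with
\begin{equation}\label{eq:rho}
\prod_{j=1}^k\big(\rho+\|\theta_i-\theta_j\|\big)=\epsilon,
\end{equation}
and write $\rho_i(\mu)=\rho_i(\mu,t^{-1/2})$. If $0=d_{1}\le\dots\le d_{k}$ are the distances from $\theta_i$ to all the atoms, then
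\[
\rho_i(\mu)\asymp\min_{1\le r\le k}\Big(\frac{t^{-1/2}}{d_{r+1}\cdots d_{k}}\Big)^{1/r}.
\]
For an atom in a well-separated cluster of size $r$, this is $O(t^{-1/2r})$, the rate in Theorem 2 of HMLM. In the next two statements, lower bounds for analytic kernels that are not flat have constants depending on the bins.

\begin{theorem}[Local minimax risk without separation]\label{thm:local}
Let the design be admissible.
\begin{enumerate}
\item For every $\mu\in\U_k(\Theta)$,
\[
\E_\mu\Big[\min_{\sigma}\max_{i}\frac{\|\hat\theta_{\sigma(i)}-\theta_i\|}{\rho_i(\mu)}\Big]\lesssim1 .
\]
\item Let $K$ be flat or analytic. Let the atoms $\theta_{0i}$ of $\mu_0$ lie on a line with unit direction $v$, numbered in increasing order along $v$. Let $\mathcal N(\mu_0)$ be the set of measures $\frac1k\sum_i\delta_{\theta_i}$ with $\|\theta_i-\theta_{0i}\|\le\rho_i(\mu_0)/2$ for all $i$, and suppose that $\mathcal N(\mu_0)\subseteq\U_k(\Theta)$. Write $q_i(\mu)$ for the $i$-th smallest of the numbers $\langle v,\theta_j\rangle$. Then, for every $i$,
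\[
\inf_{\tilde q}\sup_{\mu\in\mathcal N(\mu_0)}\E_\mu|\tilde q-q_i(\mu)|\asymp\rho_i(\mu_0),
\]
and $q_i(\hat\mu)$ attains this rate. The constants do not depend on $\mu_0$ or $t$.
\end{enumerate}
\end{theorem}

For $d=1$, part (ii) gives the optimal rate of every atom of every signal away from the boundary of $\Theta$.

To compare with Theorem 3 of HMLM, let $\mu_0=\frac1k\sum_{j\le k_0}r_j\delta_{\theta_{0j}}$ have distinct support points at mutual distances at least $\delta$, with Voronoi cells $V_j$. Their loss is
\[
\cD_{\mu_0}(\mu,\nu)=1\wedge\sum_{j\le k_0}\delta_j\,W_1^{r_j}(\mu_{V_j},\nu_{V_j}),\qquad \delta_j=\prod_{l\ne j}\|\theta_{0j}-\theta_{0l}\|^{r_l}.
\]
Here $\mu_{V_j}$ is $\mu$ conditioned on $V_j$, and the loss is $1$ if some cell is charged by only one of the two measures. They prove the rate $t^{-1/2}$ for $\delta\gtrsim t^{-1/4k(k+1)}$. Their lower bound matches it only if some $\delta_j$ stays bounded away from zero.

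\begin{corollary}[Approaching clusters]\label{cor:voronoi}
Let the design be admissible. There is a constant $C_0$ such that, if $\delta\ge C_0(\log(et)/t)^{1/2k}$ and $t^{-1/2k}\le\epsilon\le\delta/4$, then
\[
\sup_{\mu\in\U_k(\Theta):\,W_\infty(\mu,\mu_0)<\epsilon}\E_\mu\cD_{\mu_0}(\hat\mu,\mu)\lesssim t^{-1/2}.
\]
If $K$ is flat or analytic, this rate is minimax over the ball for every collinear $\mu_0$ with $\mathcal N(\mu_0)\subseteq\U_k(\Theta)$.
\end{corollary}

Collinearity cannot be dropped from the lower bound (Remark \ref{rem:plane}). For general configurations, the difficulty is instead described by the moment distance
\[
M_k(\mu,\nu)=\sum_{1\le|\alpha|\le k}\Big|\int x^\alpha\,d(\mu-\nu)(x)\Big|.
\]
We use the hardest-alternative benchmark of \citet{CaiLow}.

\begin{theorem}[Optimality at every signal]\label{thm:instance}
Let the design be admissible and let $K$ be flat. There are $c,C>0$ such that the following holds for every pseudometric $\ell$ on $\U_k(\Theta)$ and every $\mu\in\U_k(\Theta)$. With $\omega_t(\mu)=\sup_\nu\ell(\mu,\nu)e^{-tM_k^2(\mu,\nu)}$,
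\[
\E_\mu\ell(\hat\mu,\mu)\le C\omega_{ct}(\mu),\qquad
\sup_\nu\,\inf_{\tilde\mu}\max_{\pi\in\{\mu,\nu\}}\E_\pi\ell(\tilde\mu,\pi)\ge\tfrac14\,\omega_{Ct}(\mu).
\]
The lower bound remains valid if $\tilde\mu$ may use the exact position of every photon in $\Omega$.
\end{theorem}

For example, under isotropic Gaussian blur, a grid with $2k$ bins per axis matches a detector of infinite resolution at every signal, up to constant factors in the risk and the exposure.

\subsection{Estimators}\label{sec:est}

For Theorem \ref{thm:global} we use a generalized method of moments,
\begin{equation}\label{eq:mm}
\hat\mu\in\argmin_{\nu\in\U_k(\Theta)}\ \max_{a\le N}\big|\langle g_a,X/t-\lambda(\nu)\rangle\big|,
\end{equation}
with the weight vectors $g_a\in[-1,1]^m$ of Proposition \ref{prop:weights}. The moment estimator of HMLM compares weighted sums of counts with the moments of $\nu$. In \eqref{eq:mm} they are compared with their exact expectations under $\nu$. For Theorem \ref{thm:counts} we use the maximum likelihood estimator (MLE), any maximizer of $\sum_j(X_j\log\lambda_j(\nu)-t\lambda_j(\nu))$ over $\U_k(\Theta)$. Both estimators exist by compactness, and neither uses information about the clusters of $\mu$.

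\subsection{Connections to Mixture Models and Super-Resolution}

For unbinned mixtures with unknown weights, optimal rates are due to \citet{HeinrichKahn}, \citet{WuYang} and \citet{Doss}. Separation-dependent bounds for Gaussian mixtures were given by \citet{Nguyen}. Identifiability of binned Gaussian mixtures is studied by \citet{Antonazzo}. From HMLM we take the use of $M_k$, the encoding of a uniform measure by a monic polynomial, and the perturbation of its constant term in lower bounds. The reduction to one dimension by projection follows \citet{Doss}, and following roots along a homotopy goes back to \citet{Ostrowski}.

Counting zeros of Chebyshev systems is the basis of super-resolution without separation \citep{Schiebinger,Eftekhari}. In this way \citet{Kurmanbek} recover $k$ positive sources from $(2k+1)^d$ samples. Our converse for Gaussian grids adapts the classical solution of the Markov moment problem \citep{KarlinStudden}. That $2p+1$ generic analytic measurements identify $p$ parameters is due to \citet{Sontag}, and \citet{Amir} obtain the count $2kd+1$ for multisets. These two results give injectivity but no rate. We obtain the rate by applying their dimension count to a compactification of the set of differences of signals. The compactification uses divided differences, which \citet{BatenkovYomdin} employed for colliding nodes in Prony systems.

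\subsection{Outline}

Section \ref{sec:mm} develops moment comparison inequalities and analyzes \eqref{eq:mm}. Section \ref{sec:mle} treats the MLE on a fixed detector, and Section \ref{sec:lower} contains the tools for the lower bounds. Section \ref{sec:disc} lists what remains open. All proofs are in the appendices.

\subsection{Notation}

Implicit constants in $\lesssim$ and $\asymp$ depend only on $d,k,\Theta,\Omega,C_\Omega,K,\gamma$, unless stated otherwise. In the designs of Theorem \ref{thm:counts} they may also depend on the bins. The atoms of $\mu$ and $\nu$ are $\theta_i$ and $\eta_i$, and $\sigma$ ranges over permutations of $\{1,\dots,k\}$. Thus $W_1(\mu,\nu)=\min_\sigma\frac1k\sum_i\|\theta_i-\eta_{\sigma(i)}\|$, and $W_\infty$ has a maximum in place of the average. We write $\mu^v$ for the image of $\mu$ under $\langle v,\cdot\rangle$, and $u(B)=\int_Bu$. The norm $\|f\|_{C^k(S)}$ is the supremum over $S$ of all partial derivatives of order at most $k$. Finally,
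\[
H^2(\mu,\nu)=\sum_j\Big(\sqrt{\lambda_j(\mu)}-\sqrt{\lambda_j(\nu)}\Big)^2,\qquad
H_\Omega^2(\mu,\nu)=\int_\Omega\big(\sqrt{K*\mu}-\sqrt{K*\nu}\big)^2 .
\]
The Cauchy--Schwarz inequality gives $H\le H_\Omega$ and $\|\lambda(\mu)-\lambda(\nu)\|_1\le2H$.

\section{The Method of Moments for Binned Data}\label{sec:mm}

All our upper bounds follow from one estimate: for some constant $c>0$,
\begin{equation}\label{eq:master}
\sup_{\mu\in\U_k(\Theta)}\E_\mu\exp\big(c\,t\,M_k^2(\hat\mu,\mu)\big)\lesssim1 .
\end{equation}
We first describe what $M_k$ controls, and then show that the bins control $M_k$.

\subsection{Moment Comparison Inequalities}

Define the multiscale loss
\[
\cL(\mu,\nu)=\min_\sigma\max_i\prod_{j=1}^k\big(\|\theta_i-\eta_{\sigma(i)}\|+\|\theta_i-\theta_j\|\big).
\]
It satisfies $\cL\ge W_\infty^k$, and it involves neither a reference measure nor a choice of clusters.

\begin{proposition}\label{prop:atomwise}
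For all $\mu,\nu\in\U_k(\Theta)$, we have $\cL(\mu,\nu)\lesssim M_k(\mu,\nu)$.
\end{proposition}

Next we choose coordinates for $\mu-\nu$ that stay well behaved when atoms collide. For $z=(z_1,\dots,z_{2k})\in(\R^d)^{2k}$ and $l\in\{1,\dots,2k\}^d$, let $\Delta_l^zf$ be obtained from a smooth function $f$ by taking, in each coordinate $a$, the divided difference at the nodes $z_{1,a},\dots,z_{l_a,a}$. Repeated nodes are allowed. For a coefficient vector $\beta=(\beta_l)$, put
\[
L_{z,\beta}=\sum_l\beta_l\Delta_l^z,\qquad \xi_z=\frac1k\sum_{i=1}^k(\delta_{z_i}-\delta_{z_{k+i}}).
\]
Each $L_{z,\beta}$ is a finite combination of derivatives of point masses.

\begin{lemma}\label{lem:dd}\leavevmode
\begin{enumerate}
\item Every signed measure on $\{z_1,\dots,z_{2k}\}$ equals $L_{z,\beta}$ for some $\beta$. There is a polynomial map $z\mapsto\beta(z)$ with $\xi_z=L_{z,\beta(z)}$. If $z\in\Theta^{2k}$ lists the atoms of $\mu$ and then those of $\nu$, then $\|\beta(z)\|\asymp M_k(\mu,\nu)$.
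\item Let $K$ be an analytic probability density. Then $u_{z,\beta}(x):=L_{z,\beta}[K(x-\cdot)]$ is $C^\infty$ in $(z,\beta,x)$ and analytic in $x$. If $\beta\ne0$, it does not vanish identically on any non-empty open set.
\end{enumerate}
\end{lemma}

For analytic kernels, the normalized differences $K*(\mu-\nu)/M_k(\mu,\nu)$ therefore lie in a compact family that excludes zero. For kernels of finite smoothness we use the next bound instead.

\begin{lemma}\label{lem:Ck}
Let $S\subseteq\{\|x\|\le R\}$ be compact and convex. For all $\mu,\nu\in\U_k(S)$ and $f\in C^k(\R^d)$,
\[
\Big|\int f\,d(\mu-\nu)\Big|\le C(d,k,R)\,\|f\|_{C^k(S)}\,M_k(\mu,\nu).
\]
\end{lemma}

\subsection{Statistical Performance of the Moment Estimator}

When $s=k$, these lemmas show that the discretization error is of order $hM_k(\mu,\nu)$ rather than $h$. It can then be absorbed as soon as $h$ is below a fixed constant.

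\begin{proposition}\label{prop:weights}
Let Assumptions \ref{as:bins} and \ref{as:kernel} hold. If $s=k$, let $m\ge m_0$ for a sufficiently large constant $m_0$. There are $N\lesssim1$ vectors $g_1,\dots,g_N\in[-1,1]^m$ such that, for all $\mu,\nu\in\U_k(\Theta)$,
\[
M_k(\mu,\nu)\lesssim\max_{a\le N}|\langle g_a,\lambda(\mu)-\lambda(\nu)\rangle|+\mathbf 1\{s<k\}\,h^{s+1}.
\]
\end{proposition}

\begin{proposition}\label{prop:mm}
Under Assumptions \ref{as:bins} and \ref{as:kernel} and the condition on $m$ in \eqref{eq:mcond}, the estimator \eqref{eq:mm} satisfies \eqref{eq:master}.
\end{proposition}

\section{Maximum Likelihood Estimation under Finite Discretization}\label{sec:mle}

In this section the bins are fixed, and constants may depend on them. The relevant property of a detector is the stability bound
\begin{equation}\label{eq:stable}
M_k(\mu,\nu)\lesssim\|\lambda(\mu)-\lambda(\nu)\|_1,\qquad\mu,\nu\in\U_k(\Theta).
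\end{equation}

\begin{proposition}\label{prop:mle}
If \eqref{eq:stable} holds, then the MLE satisfies \eqref{eq:master}.
\end{proposition}

By Proposition \ref{prop:weights}, this applies to every sufficiently fine partition when $s=k$. In particular it covers Gaussian kernels with arbitrary covariance. The next result gives explicit numbers of bins.

\begin{proposition}\label{prop:stable}
The bound \eqref{eq:stable} holds in each of the following cases.
\begin{enumerate}
\item $K$ is Gaussian with diagonal covariance, and the bins form a grid with $\min_an_a\ge2k$. In this case, moreover, $\|K*(\mu-\nu)\|_{L^2(\R^d)}\lesssim\|\lambda(\mu)-\lambda(\nu)\|_1$ for all $k$-atomic measures on $\Theta$, uniform or not.
\item $K$ is analytic, $m=2kd+1$ and $B_j=x_j+B$, where $(x_1,\dots,x_m)$ lies outside a null set depending only on $K$, $B$ and $k$.
\end{enumerate}
\end{proposition}

For $d=1$, the $L^2$ inequality in (i) is the stability bound asked for in Section 5 of HMLM.

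\section{Minimax Lower Bounds}\label{sec:lower}

We use the two-point method in the following form. Suppose that the non-negative losses of any decision under $\mu$ and under $\nu$ add up to at least $D$. The Hellinger affinity of the two laws in model \eqref{eq:model} is $e^{-tH^2/2}$. Le Cam's inequality $\int p\wedge q\ge\frac12(\int\sqrt{pq})^2$ \citep[Lemma 2.3]{Tsybakov} then shows that every estimator satisfies
\begin{equation}\label{eq:lecam}
\max\{\text{risk at }\mu,\ \text{risk at }\nu\}\ge\tfrac14\,D\,e^{-tH^2(\mu,\nu)}.
\end{equation}
The same holds for the unbinned Poisson process on $\Omega$, with $H_\Omega$ in place of $H$.

\begin{proposition}\label{prop:hellinger}\leavevmode
\begin{enumerate}
\item If $K$ is flat, then for all $\mu,\nu\in\U_k(\Theta)$,
\[
|K*(\mu-\nu)|\lesssim M_k(\mu,\nu)\sqrt{K*(\mu+\nu)}\quad\text{on }\Omega .
\]
Hence $H\le H_\Omega\lesssim M_k$.
\item If $K$ is analytic, then $H\lesssim M_k$ on $\U_k(\Theta)$, with a constant depending on the bins. If $K\in W^{k,1}$, the same holds on $\U_k(S)$ for some ball $S\subseteq\Theta$ depending on the bins.
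\end{enumerate}
\end{proposition}

The next lemma produces one pair of hypotheses that is difficult for all atoms at once.

\begin{lemma}\label{lem:pair}
Let $\mu_0\in\U_k(\R)$ have atoms $y_1\le\dots\le y_k$. Let $\epsilon>0$ and $\rho_i=\rho_i(\mu_0,\epsilon)$. There are $2k$ distinct points $x_1<\dots<x_k$ and $x_1'<\dots<x_k'$ with
\[
|x_i-y_i|\le\rho_i/2,\qquad|x_i'-y_i|\le\rho_i/2,\qquad|x_i-x_i'|\ge(32k)^{-k}\rho_i .
\]
The uniform measures on the $x_i$ and on the $x_i'$ share their first $k-1$ moments, and their $k$-th moments differ by at most $\epsilon$.
\end{lemma}

Theorem \ref{thm:rough} rests on an aliasing effect: a small ripple in the kernel, placed at the spacing of the bins, can hide the difference between two signals. Let $\mathcal K$ be the set of probability densities supported on $[-1,1]$ that are positive and $C^\infty$ on $(-1,1)$ and proportional to $(1-|x|)^{2k}$ near $\pm1$. These kernels are flat. Let $\|\cdot\|_*$ be the $C^s$ norm if $s\le k-2$, and the $W^{s,1}$ norm if $s=k-1$.

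\begin{lemma}\label{lem:alias}
In the setting of Theorem \ref{thm:rough} with $d=1$, let $K\in\mathcal K$, $A\ge1$ and $\eta>0$. For all large $n$ there are $\tilde K\in\mathcal K$ and $\mu,\nu\in\U_k([-1,1])$ such that
\[
\|\tilde K-K\|_*\le\eta,\qquad W_1(\mu,\nu)\ge A\,t_n^{-1/2k},\qquad t_nH^2(\mu,\nu)\le1,
\]
where $H$ is computed with the kernel $\tilde K$ and the $n$-th partition.
\end{lemma}

\begin{remark}[Clusters off a line]\label{rem:plane}
Let $d=2$ and $k=4$, and consider the atoms $(-1,0)$, $(0,0)$, $(1,0)$, $(0,1)$. The cubics $p(x_1)+x_2q(x_1)+x_2^2(a+bx_1)$, with $\deg p\le3$ and $\deg q\le2$, take arbitrary gradients at these four points. The map from atoms to moments of order at most $3$ is therefore an immersion there, so $W_\infty\lesssim M_3$ on a closed $W_\infty$-ball of some radius $c\le1/4$. Let $\mu_0$ be this configuration dilated by a small $\delta$. On the ball of radius $c\delta$ about $\mu_0$ we get $\cD_{\mu_0}\lesssim\delta^3W_\infty\lesssim\delta M_4$. By \eqref{eq:master}, the $M_4$-projection of $\hat\mu$ onto that ball has $\cD_{\mu_0}$-risk $O(\delta t^{-1/2})$ over the ball. Hence the lower bound of Corollary \ref{cor:voronoi} fails for general $\mu_0$ in the plane. A related dependence on the geometry of a cluster appears in \citet{Diab}.
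\end{remark}

\section{Outlook and Discussion}\label{sec:disc}

For smooth blur, the number of bins needed for optimal recovery does not grow with the exposure. For rough blur it may have to grow, at the rate given by Theorems \ref{thm:global} and \ref{thm:rough}. Three questions are left open.

\paragraph{Size of the constants.} For analytic kernels, $m_0$ and the constant in \eqref{eq:stable} come from compactness. We have not quantified their dependence on $k$ or on the width of the kernel.

\paragraph{Explicit rates off a line.} Theorem \ref{thm:instance} reduces the local risk to a finite-dimensional optimization that involves neither the kernel nor the bins. We do not have a closed form for it when the atoms are not collinear.

\paragraph{Individual rough kernels.} Theorem \ref{thm:rough} concerns the worst kernel of a given smoothness. A particular rough kernel may need fewer bins, and with fine bins it may allow a rate faster than $t^{-1/2k}$.

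\appendix

\section{Proofs for Section \ref{sec:intro}}

By Propositions \ref{prop:mm}, \ref{prop:mle} and \ref{prop:stable}, the bound \eqref{eq:master} holds in every admissible design. With Proposition \ref{prop:atomwise} it gives
\begin{equation}\label{eq:EL}
\E_\mu\cL(\mu,\hat\mu)\lesssim\E_\mu M_k(\mu,\hat\mu)\lesssim t^{-1/2}.
\end{equation}
We also record two properties of the radii:
\begin{equation}\label{eq:rhofacts}
|\rho_i(\mu,\epsilon)-\rho_j(\mu,\epsilon)|\le\|\theta_i-\theta_j\|,\qquad \rho_i(\mu,a\epsilon)\le a\rho_i(\mu,\epsilon)\quad(a\ge1).
\end{equation}
For the first, the triangle inequality shows that the product \eqref{eq:rho} for atom $j$ is at least $\epsilon$ at $\rho=\rho_i(\mu,\epsilon)+\|\theta_i-\theta_j\|$. For the second, the product is $\rho$ times a non-decreasing function of $\rho$.

\subsection{Proof of Theorem \ref{thm:global}}

The upper bound follows from \eqref{eq:EL}, the inequality $W_1^k\le\cL$ and Jensen's inequality.

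For regular kernels, the lower bound $\Risk_{t,m}\gtrsim t^{-1/2k}$ is proved for every partition in Section 4 of HMLM. In the other cases, Proposition \ref{prop:hellinger} gives a ball $S\subseteq\Theta$ with $H\lesssim M_k$ on $\U_k(S)$. Apply Lemma \ref{lem:pair} on a line through its centre, with $\mu_0$ the point mass at the centre and $\epsilon=ct^{-1/2}$. Then $\rho_i=\epsilon^{1/k}$, so for small $c$ both hypotheses lie in $\U_k(S)$. They satisfy $tH^2\lesssim1$. Since the monotone matching is optimal on a line, they also satisfy $W_1\gtrsim t^{-1/2k}$. Now use \eqref{eq:lecam}. \qed

\subsection{Proof of Theorem \ref{thm:rough}}

First let $d=1$. Starting from any $K_0\in\mathcal K$, apply Lemma \ref{lem:alias} repeatedly. At step $i$, take $K=K_{i-1}$, $A=i$ and $\eta=\eta_i$. This gives $K_i\in\mathcal K$, an index $n_i>n_{i-1}$ and a pair $\mu_i,\nu_i$.

For a fixed partition and pair, $H$ is continuous in the kernel with respect to $L^1$. We can therefore choose the $\eta_i$ successively so small that $K_i$ converges in $\|\cdot\|_*$ to some $K_\infty$, and $t_{n_i}H^2(\mu_i,\nu_i)\le2$ under $K_\infty$ for every $i$. The limit is a probability density supported in $[-1,1]$. It lies in $W^{s,1}$, and in $C^s$ if $s\le k-2$. By \eqref{eq:lecam}, $t_{n_i}^{1/2k}\Risk_{t_{n_i},m_{n_i}}\ge i/(4e^2)$.

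For $d\ge2$, carry out this construction with $m_n^{1/d}$ bins, and take $K(x)=K_\infty(x_1)\prod_{a\ge2}K_0(x_a)$. Place $\mu_i$ and $\nu_i$ on the first axis. The bin masses factorize, so $H$ and $W_1$ are unchanged.

If $s=1$ and $k\ge3$, this kernel is Lipschitz. Its factor $K_0$ is $C^k$, is positive inside its support, and is a power of exponent greater than $2k-1$ near each endpoint. This is the sufficient condition for regularity given in Section 4 of HMLM. \qed

\subsection{Proof of Theorem \ref{thm:counts}}\label{app:counts}

The rates follow exactly as in the proof of Theorem \ref{thm:global}. It remains to prove the two statements on non-identifiability. We use a classical zero count \citep[Part V, Problem 75]{PolyaSzego}.
\begin{quote}
(Z) A non-zero function $\sum_yP_y(x)e^{yx}$, with distinct real exponents $y$ and real polynomials satisfying $\sum_y(\deg P_y+1)\le n$, has at most $n-1$ real zeros, counted with multiplicity.
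\end{quote}

\emph{Gaussian grids.} By placing the atoms on an axis with $n_a<2k$, we may assume $d=1$. Splitting bins only adds information, so we may assume there are $2k-1$ bins, with endpoints $b_1<\dots<b_{2k}$. Pick $b_{2k+1}>b_{2k}$ and put $\phi_j=K(b_j-\cdot)$. By (Z), a non-trivial combination of $n$ of these functions has at most $n-1$ zeros.

Consider the set
\[
Z=\Big\{\Big(\int g\phi_j\Big)_{j\le2k+1}:\ 0\le g\le1\Big\}.
\]
It is convex, and it is compact by weak-$*$ compactness. Since the $\phi_j$ are linearly independent, $(\frac12,\dots,\frac12)$ is an interior point. Let $g$ realize the point $(\frac12,\dots,\frac12,y)\in Z$ with the smallest $y$, so that $y<\frac12$.

Let $(c_j)$ be an outer normal to $Z$ at this point, and put $P=\sum_jc_j\phi_j$. Comparison with the interior point gives $c_{2k+1}<0$, so $P$ is negative near $+\infty$. Since $g$ maximizes $\int gP$, it equals $\mathbf 1_E$ almost everywhere, where $E=\{P>0\}$. Hence $\int\phi_j\sign P=0$ for $j\le2k$.

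Suppose that $P$ changes sign at only $n\le2k-1$ points. Some non-zero $Q\in\mathrm{span}(\phi_1,\dots,\phi_{n+1})$ vanishes at these points. By (Z), they are its only zeros and they are simple. Then $Q\sign P$ has constant sign, which contradicts $\int Q\sign P=0$. Thus $P$ has exactly $2k$ zeros, all of them sign changes, and $E$ is a union of $k$ bounded intervals.

Let $\mu$ and $\nu$ be uniform on their left and right endpoints, respectively. The two distribution functions differ by $\mathbf 1_E/k$ almost everywhere, so
\[
\int_{-\infty}^{b_j}K*(\mu-\nu)=\frac1k\int_E\phi_j=\frac1{2k},\qquad j=1,\dots,2k.
\]
Taking differences gives $\lambda(\mu)=\lambda(\nu)$, although $\mu\ne\nu$.

\emph{Generic pixels.} Let $m=2kd$. Choose distinct interior points $z_1,\dots,z_{2k}$ of $\Theta$, and points $x_1,\dots,x_m$ such that all differences $x_j-z_i$ are distinct. Let $K\propto e^{-\|x\|^2}(1+q(x)^2)$ with $q$ a polynomial. By Hermite interpolation, we can give the unnormalized kernel a common large value and arbitrary gradients at these differences. The map
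\[
G(z',x',\tau)=\Big(\int_{[0,1]^d}K*\xi_{z'}(x_j'+\tau y)\,dy\Big)_{j\le m}
\]
is smooth and vanishes at $(z,x,0)$. Its Jacobian in $z'$ there is a square matrix with entries $\pm k^{-1}\partial_aK(x_j-z_i)$, which we choose to make it invertible.

By the implicit function theorem, for every $(x',\tau)$ near $(x,0)$ there is $z'$ near $z$ with $G(z',x',\tau)=0$. Fix a small $\tau>0$ and let $B=[0,\tau]^d$. For all $x'$ near $x$, the bins $x_j'+B$ are disjoint, and the two distinct signals listed in $z'$ have equal bin masses. \qed

\subsection{Proof of Theorem \ref{thm:local}}

Put $\epsilon=\cL(\mu,\hat\mu)\vee t^{-1/2}$. For a permutation attaining $\cL(\mu,\hat\mu)$, \eqref{eq:rho} and \eqref{eq:rhofacts} give
\begin{equation}\label{eq:match}
\|\hat\theta_{\sigma(i)}-\theta_i\|\le\rho_i(\mu,\epsilon)\le\sqrt t\,\epsilon\,\rho_i(\mu)\qquad\text{for all }i.
\end{equation}
Part (i) follows from \eqref{eq:EL}.

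For the lower bound in (ii), apply Lemma \ref{lem:pair} on the given line with $\epsilon=t^{-1/2}$. Both hypotheses lie in $\mathcal N(\mu_0)$, and their values of $q_i$ differ by at least $(32k)^{-k}\rho_i(\mu_0)$. Proposition \ref{prop:hellinger} gives $tH^2\lesssim1$, and \eqref{eq:lecam} applies.

For the upper bound we use a rearrangement fact. Let $y_1\le\dots\le y_k$ and $|r_i-r_j|\le|y_i-y_j|$. If $|y_i'-y_i|\le r_i$ for all $i$, then the same holds after sorting the $y_i'$, because both sequences $y_i\pm r_i$ are non-decreasing.

Let $\mu\in\mathcal N(\mu_0)$ and $y_i=q_i(\mu)$. Apply \eqref{eq:match} to $\mu^v$ and $\hat\mu^v$, and sort, using $r_i=\rho_i(\mu^v,\epsilon)$. Since $\cL(\mu^v,\hat\mu^v)\lesssim M_k(\mu,\hat\mu)$, we get
\[
\E_\mu|q_i(\hat\mu)-q_i(\mu)|\lesssim\rho_i(\mu^v).
\]
It remains to compare $\rho_i(\mu^v)$ with $\rho_i:=\rho_i(\mu_0)$. Put $d_{ij}=\|\theta_{0i}-\theta_{0j}\|$. The rearrangement fact also gives $|y_i-q_i(\mu_0)|\le\rho_i/2$. By \eqref{eq:rhofacts}, $d_{ij}\le|y_i-y_j|+\rho_i+d_{ij}/2$, and so $\rho_i+d_{ij}\le3(\rho_i+|y_i-y_j|)$. Taking the product over $j$ shows that $\rho_i(\mu^v,3^{-k}t^{-1/2})\le\rho_i$. Hence $\rho_i(\mu^v)\le3^k\rho_i$. \qed

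\subsection{Proof of Corollary \ref{cor:voronoi}}

On the event $\cL(\mu,\hat\mu)<(\delta/4)^k$, a permutation attaining $\cL$ moves each atom by less than $\delta/4$. Matched atoms then lie in the same Voronoi cell. Atoms of $\mu$ in distinct cells $V_j$ and $V_l$ are at least $\|\theta_{0j}-\theta_{0l}\|/2$ apart. Therefore
\[
\delta_j\|\hat\theta_{\sigma(i)}-\theta_i\|^{r_j}\le2^k\cL(\mu,\hat\mu)\qquad\text{for }\theta_i\in V_j,
\]
and $\cD_{\mu_0}(\hat\mu,\mu)\le k2^k\cL(\mu,\hat\mu)$. By \eqref{eq:master} and Proposition \ref{prop:atomwise}, the complementary event has probability $O(e^{-c't\delta^{2k}})$ for some $c'>0$. This is $O(t^{-1/2})$ for large $C_0$. The upper bound follows from \eqref{eq:EL} and $\cD_{\mu_0}\le1$.

For the lower bound, take the pair $\mu,\nu$ used for Theorem \ref{thm:local}(ii). It lies in the ball, since all radii are at most $t^{-1/2k}$. The atoms of $\mu_0$ at $\theta_{01}$ share a radius $\rho\le\delta$, so \eqref{eq:rho} gives $t^{-1/2}\le2^k\rho^{r_1}\delta_1$. Also $W_1(\mu_{V_1},\nu_{V_1})\gtrsim\rho$. By the triangle inequality, $\cD_{\mu_0}(\tilde\mu,\mu)+\cD_{\mu_0}(\tilde\mu,\nu)\gtrsim t^{-1/2}$ for every $\tilde\mu$. Apply \eqref{eq:lecam}. \qed

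\subsection{Proof of Theorem \ref{thm:instance}}

By definition, $\ell(\hat\mu,\mu)\le\omega_{ct}(\mu)\exp(ctM_k^2(\hat\mu,\mu))$, so the upper bound follows from \eqref{eq:master}. For the lower bound, apply \eqref{eq:lecam} with $D=\ell(\mu,\nu)$, use Proposition \ref{prop:hellinger}(i), and take the supremum over $\nu$. \qed

\section{Proofs for Section \ref{sec:mm}}

\subsection{Proof of Proposition \ref{prop:atomwise}}

A union bound for a uniformly random direction gives $\kappa=\kappa(d,k)>0$ and a unit vector $v$ such that $|\langle v,x-y\rangle|\ge\kappa\|x-y\|$ for all $x,y$ among the $2k$ atoms. Then $\cL(\mu,\nu)\le\kappa^{-k}\cL(\mu^v,\nu^v)$, while $M_k(\mu^v,\nu^v)\lesssim M_k(\mu,\nu)$. So we may assume $d=1$.

Let $f$ and $g$ be the monic polynomials with roots $\theta_i$ and $\eta_i$. By Newton's identities, their coefficients are fixed polynomials in the first $k$ moments. Hence the coefficients of $f-g$ are $O(M_k(\mu,\nu))$.

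For $y\in[0,1]$, the complex roots of $(1-y)f+yg$ stay in a fixed disc. They can be parametrized by $k$ continuous paths \citep[Chapter II, Theorem 5.2]{Kato}. The $i$-th path runs from $\theta_i$ to $\eta_{\sigma(i)}$, for some permutation $\sigma$. At every point $\zeta$ of these paths,
\[
|f(\zeta)|\le|f(\zeta)-g(\zeta)|\lesssim M_k(\mu,\nu).
\]

Fix $i$, and put $D=|\theta_i-\eta_{\sigma(i)}|$ and $d_j=|\theta_i-\theta_j|$. If $D=0$, the $i$-th product in $\cL$ vanishes, so let $D>0$. Since $k$ open intervals of length $D/k$ cannot cover $[0,D]$, there is $r\in[0,D]$ with $|r-d_j|\ge D/2k$ for all $j$. The $i$-th path contains a point $\zeta$ with $|\zeta-\theta_i|=r$. For every $j$,
\[
D+d_j\le2D+|r-d_j|\le(4k+1)|r-d_j|\le(4k+1)|\zeta-\theta_j| .
\]
Therefore $\prod_j(D+d_j)\le(4k+1)^k|f(\zeta)|\lesssim M_k(\mu,\nu)$. \qed

\subsection{Proof of Lemma \ref{lem:dd}}

The Hermite--Genocchi formula \citep{deBoor} writes a divided difference at $n+1$ nodes as the integral of the $n$-th derivative over convex combinations of the nodes. Applying it in each coordinate shows that $\Delta_l^zf$ is smooth in $z$ for smooth $f$. It also shows that, for any cube $Q$ containing the $z_i$,
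\begin{equation}\label{eq:HG}
|\Delta_l^zf|\le\|f\|_{C^{2kd}(Q)} .
\end{equation}
Let $N_l^z(x)=\prod_a\prod_{i<l_a}(x_a-z_{i,a})$ be the Newton polynomials. The univariate Newton formula, applied in each coordinate, gives
\[
\Delta_l^zN_{l'}^z=\mathbf 1\{l=l'\},\qquad f(z_i)=\sum_lN_l^z(z_i)\,\Delta_l^zf .
\]
The first identity shows that $L_{z,\beta}\ne0$ for $\beta\ne0$. The second shows that a signed measure $\xi$ on the $z_i$ equals $L_{z,\beta}$ with $\beta_l=\int N_l^z\,d\xi$. For $\xi=\xi_z$, these coefficients are polynomials in $z$.

Applying \eqref{eq:HG} to monomials gives $M_k(\mu,\nu)\lesssim\|\beta(z)\|$. Conversely, $\beta_l(z)$ is a combination, with bounded coefficients, of moment differences of order at most $2kd$. By Newton's identities, $\int\langle v,x\rangle^nd\mu$ is a fixed polynomial in the quantities $\int\langle v,x\rangle^jd\mu$ with $j\le k$. Comparing coefficients in $v$ shows that each moment of $\mu$ is a fixed polynomial in its moments of order at most $k$. Polynomials are Lipschitz on bounded sets, so $\|\beta(z)\|\lesssim M_k(\mu,\nu)$. This proves (i).

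In (ii), joint smoothness follows from the Hermite--Genocchi formula. The function $u_{z,\beta}=K*L_{z,\beta}$ is a finite combination of translated derivatives of $K$, so it is analytic. If it vanishes on an open set, it vanishes on $\R^d$. Taking Fourier transforms of tempered distributions gives $\widehat K\,\widehat L_{z,\beta}=0$. Now $\widehat K$ is continuous with $\widehat K(0)=1$, and $\widehat L_{z,\beta}$ is entire. Hence $L_{z,\beta}=0$, and so $\beta=0$. \qed

\subsection{Proof of Lemma \ref{lem:Ck}}

We use induction on $k$. Constants depend only on $d,k,R$. Assume that $\mu\neq\nu$ and $\|f\|_{C^k(S)}\le1$, and that $S$ is the convex hull of the atoms.

\emph{Step 1. Rescaling.} Let $D=\diam S$, let $x_0$ be an atom, and let $T$ be the Taylor polynomial of $f$ at $x_0$ of degree $k-1$. Its coefficients are bounded, so $|\int T\,d(\mu-\nu)|\lesssim M_k(\mu,\nu)$. Write $f(x)-T(x)=D^k\tilde f((x-x_0)/D)$. Let $\tilde S,\tilde\mu,\tilde\nu$ be the images of $S,\mu,\nu$ under $x\mapsto(x-x_0)/D$. Taylor's theorem gives $\|\tilde f\|_{C^k(\tilde S)}\lesssim1$. Also $M_k(\tilde\mu,\tilde\nu)\lesssim D^{-k}M_k(\mu,\nu)$, because $D\le2R$. The powers of $D$ cancel, so we may assume that $0\in S$ and $\diam S=1$.

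\emph{Step 2. Splitting.} If $W_\infty(\mu,\nu)\ge1/2k$, then $M_k(\mu,\nu)\gtrsim1$ by Proposition \ref{prop:atomwise}, and the claim is immediate. This case always applies when $k=1$.

Otherwise, project the atoms onto the direction joining two atoms at distance $1$. The projections leave a gap of length at least $1/2k$, with atoms on both sides. An optimal $W_\infty$ matching does not cross this gap. So the gap splits the measures as
\[
\mu=\tfrac rk\mu_1+\tfrac{k-r}k\mu_2,\qquad\nu=\tfrac rk\nu_1+\tfrac{k-r}k\nu_2,
\]
with $1\le r<k$, $\mu_1,\nu_1\in\U_r(S)$ and $\mu_2,\nu_2\in\U_{k-r}(S)$.

Let $\chi$ be a smooth function equal to $1$ on one side of the gap and $0$ on the other, with $\|\chi\|_{C^{2kd}}\lesssim1$. By Lemma \ref{lem:dd}(i) and \eqref{eq:HG}, the integrals of $x^\alpha\chi$ and $x^\alpha(1-\chi)$ against $\mu-\nu$ are $O(M_k(\mu,\nu))$ for $|\alpha|\le k$. Thus
\[
M_r(\mu_1,\nu_1)+M_{k-r}(\mu_2,\nu_2)\lesssim M_k(\mu,\nu).
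\]
The induction hypothesis, applied to both pairs, completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:weights}}

It suffices to find vectors with $\|g_a\|_\infty\lesssim1$, and then to rescale them. Pick $x_j\in B_j$. For a fixed polynomial $p$ and any $u\in L^1(\Omega)$,
\begin{equation}\label{eq:riemann}
\Big|\int_\Omega pu-\sum_jp(x_j)u(B_j)\Big|\le C_p\,h\,\|u\|_{L^1(\Omega)} .
\end{equation}

\emph{Step 1. Analytic kernels.} Let $w=(z,\beta)$ range over the compact set $\Theta^{2k}\times\{\|\beta\|=1\}$. By Lemma \ref{lem:dd}(ii) and the Weierstrass theorem, for each $w$ some polynomial $p$ has $\int_\Omega pu_w\ne0$. By continuity and compactness, there are polynomials $p_1,\dots,p_N$ and $c>0$ with $\max_a|\int_\Omega p_au_w|\ge c$ for all $w$. They do not depend on the bins.

Put $g_a=(p_a(x_j))_j$. Since $\|u_w\|_{L^1(\Omega)}\lesssim1$, \eqref{eq:riemann} gives $\max_a|\sum_jg_{aj}u_w(B_j)|\ge c/2$ once $m\ge m_0$. The claim follows from homogeneity in $\beta$ and Lemma \ref{lem:dd}(i).

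\emph{Step 2. Compact support, $s=k$.} The map $p\mapsto\int p(x)K(x-\cdot)dx$ preserves the top-degree part of a polynomial, so it is invertible on polynomials of degree at most $k$. As in HMLM, let $p_\alpha$ be the preimage of the monomial with exponent $\alpha$. The function $u=K*(\mu-\nu)$ vanishes outside $\Omega$, so
\begin{equation}\label{eq:Mp}
M_k(\mu,\nu)=\sum_{1\le|\alpha|\le k}\Big|\int_\Omega p_\alpha u\Big| .
\end{equation}
The function $f(\theta)=\int\sign u(x)\,K(x-\theta)dx$ is $C^k$, with derivatives bounded by $\|K\|_{W^{k,1}}$. Lemma \ref{lem:Ck} gives $\|u\|_1=\int f\,d(\mu-\nu)\lesssim M_k(\mu,\nu)$. With $g_\alpha=(p_\alpha(x_j))_j$, \eqref{eq:riemann} and \eqref{eq:Mp} yield
\[
M_k(\mu,\nu)\le\sum_\alpha|\langle g_\alpha,\lambda(\mu)-\lambda(\nu)\rangle|+Ch\,M_k(\mu,\nu).
\]
Choose $m_0$ so that $Ch\le1/2$.

\emph{Step 3. Compact support, $s<k$.} Let $\mathcal V$ be the space of $u\in W^{s,1}(\R^d)$ vanishing outside $\Omega$, and let $D^su$ be the vector of derivatives of order $s$. We claim that
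\begin{equation}\label{eq:sampling}
\|u\|_1\le2\sum_j|u(B_j)|+Ch^s\|D^su\|_1,\qquad u\in\mathcal V .
\end{equation}
This is trivial for $s=0$. For $s\ge1$, tile $\R^d$ by cubes $Q$ of side $h$, and assign each bin to one cube that it meets. The bin then lies in the concentric cube $3Q$. Writing $\bar u_A$ for the mean of $u$ on $A$, we have $\int_{B_j}|u-\bar u_{B_j}|\le2\int_{B_j}|u-\bar u_{3Q}|$. Sum over the bins and apply the Poincar\'e inequality on each $3Q$. These cubes have bounded overlap, so
\[
\|u\|_1\le\sum_j|u(B_j)|+Ch\|\nabla u\|_1 .
\]
This is enough for $s=1$. For $s\ge2$, the Gagliardo--Nirenberg inequality $\|\nabla u\|_1\lesssim\|u\|_1^{1-1/s}\|D^su\|_1^{1/s}$ \citep{Nirenberg} and Young's inequality bound the last term by $\frac12\|u\|_1+C'h^s\|D^su\|_1$. This proves \eqref{eq:sampling}.

Combining \eqref{eq:riemann} and \eqref{eq:sampling} gives
\[
\Big|\int p_\alpha u\Big|\lesssim\sum_j|u(B_j)|+h^{s+1}\|D^su\|_1,\qquad u\in\mathcal V.
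\]
So $\int p_\alpha u$ is a linear functional of the pair $((u(B_j))_j,\,h^{s+1}D^su)\in\ell^1\oplus L^1$, with norm $O(1)$. Extend it to the whole space by the Hahn--Banach theorem. Its restriction to the first summand is a vector $g_\alpha$ with $\|g_\alpha\|_\infty\lesssim1$, and
\[
\Big|\int p_\alpha u-\sum_jg_{\alpha j}u(B_j)\Big|\lesssim h^{s+1}\|D^su\|_1,\qquad u\in\mathcal V.
\]
For $u=K*(\mu-\nu)$ we have $\|D^su\|_1\le2\|D^sK\|_1$. The identity \eqref{eq:Mp} holds for every $s$, and the claim follows. \qed

\subsection{Proof of Proposition \ref{prop:mm}}

Let $Y=\max_a|\langle g_a,X/t-\lambda(\mu)\rangle|$. Since $\sum_j\lambda_j(\mu)\le1$, for $|y|\le1$ we have
\[
\E_\mu e^{y\langle g_a,X-t\lambda(\mu)\rangle}=\exp\Big(t\sum_j\lambda_j(\mu)\big(e^{yg_{aj}}-1-yg_{aj}\big)\Big)\le e^{ty^2}.
\]
Hence $\PP_\mu(Y\ge x)\le2Ne^{-tx^2/4}$ for $0\le x\le2$. The definition of $\hat\mu$ gives $\max_a|\langle g_a,\lambda(\hat\mu)-\lambda(\mu)\rangle|\le2Y$. If $s<k$, the condition on $m$ gives $h^{s+1}\lesssim t^{-1/2}$. As $M_k$ is bounded on $\U_k(\Theta)$, Proposition \ref{prop:weights} yields $M_k(\hat\mu,\mu)\lesssim(Y\wedge2)+t^{-1/2}$. Integrating the tail bound gives \eqref{eq:master}. \qed

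\section{Proofs for Section \ref{sec:mle}}

\subsection{Proof of Proposition \ref{prop:mle}}

Let $I(y,\lambda)=y\log(y/\lambda)-y+\lambda$, with the usual conventions at zero. The inequality $\log x\ge1-1/x$ at $x=\sqrt{y/\lambda}$ gives $I(y,\lambda)\ge(\sqrt y-\sqrt\lambda)^2$. The MLE minimizes $J(\nu)=\sum_jI(X_j/t,\lambda_j(\nu))$. By the triangle inequality,
\[
H(\hat\mu,\mu)\le\sqrt{J(\hat\mu)}+\sqrt{J(\mu)}\le2\sqrt{J(\mu)} .
\]
With \eqref{eq:stable}, this gives $M_k^2(\hat\mu,\mu)\lesssim J(\mu)$. Chernoff's bound for the two tails of a Poisson variable gives $\PP_\mu\{tI(X_j/t,\lambda_j(\mu))\ge x\}\le2e^{-x}$. Thus $\PP_\mu\{tJ(\mu)\ge x\}\le2me^{-x/m}$, and \eqref{eq:master} follows. \qed

\subsection{Proof of Proposition \ref{prop:stable}}

\emph{Part (i).} We claim that the linear map $\beta\mapsto(u_{z,\beta}(B_j))_j$ is injective for every $z$. The kernel, the bins and the divided differences all factorize over the coordinates. The map is therefore a Kronecker product of $d$ univariate maps, and it suffices to treat $d=1$.

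Let $\varsigma^2$ be the variance of $K$. Then
\[
u_{z,\beta}(x)=K(x)\sum_yP_y(x)e^{yx/\varsigma^2},
\]
where $y$ ranges over the distinct nodes and $\deg P_y$ is less than the multiplicity of $y$. For $\beta\ne0$ this function is non-zero by Lemma \ref{lem:dd}(ii). By (Z) from Appendix \ref{app:counts}, it has at most $2k-1$ zeros. It has a zero in the interior of every interval on which its integral vanishes. Hence its integral cannot vanish on $2k$ bins, which proves the claim.

By continuity and compactness, $\|\beta\|\lesssim\sum_j|u_{z,\beta}(B_j)|$ uniformly over $z\in\Theta^{2k}$. Lemma \ref{lem:dd}(i) now gives \eqref{eq:stable}. For general $k$-atomic measures we still have $\mu-\nu=L_{z,\beta}$ for some $\beta$. The Hermite--Genocchi formula and Minkowski's inequality give $\|u_{z,\beta}\|_{L^2(\R^d)}\lesssim\|\beta\|$, which proves the $L^2$ bound.

\emph{Part (ii).} The function $\psi(x)=|B|^{-1}\int_BK(x+y)dy$ is again an analytic probability density, and $\lambda_j(\mu)=|B|\,\psi*\mu(x_j)$. For $w=(z,\beta)$, define $u_w$ as in Lemma \ref{lem:dd}(ii), with $\psi$ in place of $K$. Let $\Gamma$ be the closure of
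\[
\big\{\big(z,\beta(z)/\|\beta(z)\|\big):\ z\in\R^{2kd},\ \beta(z)\ne0\big\}.
\]
The displayed set is the graph of a semialgebraic map, so it is semialgebraic of dimension $2kd$. The closure of a semialgebraic set is semialgebraic of the same dimension, and every semialgebraic set is a finite union of smooth manifolds of at most its dimension \citep[Sections 2.8--2.9]{BCR}. Thus $\Gamma$ is a finite union of smooth manifolds $\Gamma_i$ of dimension at most $2kd$.

Call $(x_1,\dots,x_m)$ \emph{bad} if some $w\in\Gamma$ has $u_w(x_j)=0$ for all $j$. The function $u_w$ is analytic and non-zero, so it vanishes to finite order at each $x_j$. Hence there are multi-indices $\alpha_j$ with
\begin{equation}\label{eq:strata}
\partial^{\alpha_j}u_w(x_j)=0,\qquad\nabla\partial^{\alpha_j}u_w(x_j)\ne0,\qquad j=1,\dots,m .
\end{equation}
Fix $i$ and the $\alpha_j$. The $j$-th equation in \eqref{eq:strata} has non-zero gradient in $x_j$ and does not involve the other positions. So the solutions of \eqref{eq:strata} in $\Gamma_i\times\R^{md}$ form a manifold of dimension at most $2kd+md-m=md-1$. Its projection to $\R^{md}$ is a null set. There are countably many choices of $i$ and the $\alpha_j$, so the bad tuples form a null set.

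For any other tuple, $w\mapsto\sum_j|u_w(x_j)|$ is continuous and positive on the compact set $\Gamma\cap\{z\in\Theta^{2k}\}$. It is therefore bounded away from zero there. Homogeneity and Lemma \ref{lem:dd}(i) give \eqref{eq:stable}. \qed

\section{Proofs for Section \ref{sec:lower}}

\subsection{Proof of Proposition \ref{prop:hellinger}}

(i) Fix $x\in\Omega$ and put $f=K(x-\cdot)$. Let $a$ be the largest value of $f$ on the $2k$ atoms. If $a=0$ there is nothing to prove. Otherwise, fix a smooth $\Phi$ supported in $[-1,2]$ with $\Phi(y)=y$ on $[0,1]$. Then $\tilde f=a\Phi(f/a)$ agrees with $f$ on the atoms.

A derivative of $\tilde f$ of order $j\le k$ is a sum of terms
\[
a^{1-n}\Phi^{(n)}(f/a)\,\partial^{\alpha_1}f\cdots\partial^{\alpha_n}f,\qquad|\alpha_1|+\dots+|\alpha_n|=j .
\]
These vanish unless $f\le2a$. By \eqref{eq:flat}, they are $O(a^{1-j/2k})=O(\sqrt a)$ on $\Theta$. Lemma \ref{lem:Ck} gives $|K*(\mu-\nu)(x)|\lesssim\sqrt a\,M_k(\mu,\nu)$, and $a\le k\,K*(\mu+\nu)(x)$. The bound on $H_\Omega$ follows from $(\sqrt p-\sqrt q)^2\le(p-q)^2/(p+q)$.

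(ii) In both cases the functions $\psi_j(\theta)=\int_{B_j}K(x-\theta)dx$ are $C^k$, and $\lambda_j(\mu)=\int\psi_j\,d\mu$. If $K$ is analytic, its zero set is null, so every $\psi_j$ is positive on $S=\Theta$. In the other case, shrink a closed ball $S\subseteq\Theta$ at most $m$ times, until each $\psi_j$ is either positive or identically zero on $S$. In either case, $H\lesssim\sum_j|\int\psi_j\,d(\mu-\nu)|$ on $\U_k(S)$, and Lemma \ref{lem:Ck} applies. \qed

\subsection{Proof of Lemma \ref{lem:pair}}

Put $x_i=y_i+i\rho_i/4k$ and $d_{ij}=|y_i-y_j|$. For $j\ne i$,
\[
x_j-x_i=(y_j-y_i)+\frac{j-i}{4k}\rho_i+\frac j{4k}(\rho_j-\rho_i).
\]
The first two terms have the same sign. The third is at most $d_{ij}/4$ in absolute value, by \eqref{eq:rhofacts}. Hence the $x_i$ are increasing, and
\[
\frac{\rho_i+d_{ij}}{4k}\le|x_i-x_j|\le\frac{\rho_i+5d_{ij}}4 .
\]
The intervals $J_i=[x_i-\rho_i/16k,\,x_i+\rho_i/16k]$ are therefore disjoint, and $J_i$ lies within $\rho_i/2$ of $y_i$.

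For $x\in J_i$ and $j\ne i$, we have $(\rho_i+d_{ij})/8k\le|x-x_j|\le2(\rho_i+d_{ij})$. Also $\prod_{j\ne i}(\rho_i+d_{ij})=\epsilon/\rho_i$. So $f(x)=\prod_j(x-x_j)$ satisfies
\[
(8k)^{1-k}\,\epsilon\,\frac{|x-x_i|}{\rho_i}\le|f(x)|\le2^{k-1}\epsilon\,\frac{|x-x_i|}{\rho_i},\qquad x\in J_i .
\]
Let $\tau=(16k)^{-k}\epsilon$. At the endpoints of $J_i$, the polynomial $f$ has opposite signs and modulus at least $\tau$. Thus $f-\tau$ has a root $x_i'\in J_i$. The upper bound on $|f|$ gives $|x_i'-x_i|\ge(32k)^{-k}\rho_i$.

The $x_i'$ are all $k$ roots of $f-\tau$, which differs from $f$ only in its constant term. By Newton's identities, the first $k-1$ moments agree and the $k$-th moments differ by $\tau$. \qed

\subsection{Proof of Lemma \ref{lem:alias}}

We drop the index $n$. Let $h=4/m$ be the bin width and $b_j=-2+jh$ the bin endpoints. The hypothesis reads $t^{-1/2}=o(h^{s+1})$, and it implies $t\to\infty$. Implicit constants in this proof depend only on $K$ and $k$.

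\emph{Step 1. The signals.} By Lemma \ref{lem:pair} with $\mu_0=\delta_0$ and $\epsilon=1$, there are $\mu_1,\nu_1\in\U_k([-1,1])$ that share their first $k-1$ moments and have $2k$ distinct atoms $a_1,\dots,a_{2k}$. Let $a_1$ be an atom of $\mu_1$. Put
\[
r_0=At^{-1/2k}/W_1(\mu_1,\nu_1),\qquad w=\kappa\min(h,r_0),\qquad 0<\kappa\le1/4 .
\]
For $a\ne0$, the set of $r\in[r_0,2r_0]$ with $\mathrm{dist}(ra,h\mathbb Z)<w$ has measure at most
\[
\Big(\frac{|a|r_0}h+2\Big)\frac{2w}{|a|}\le\Big(2+\frac4{|a|}\Big)\kappa r_0 .
\]
So if $\kappa=\kappa(k)$ is small enough, there is $r\in[r_0,2r_0]$ with
\begin{equation}\label{eq:residue}
\mathrm{dist}\big(r(a_i-a_1),h\mathbb Z\big)\ge w,\qquad i=2,\dots,2k .
\end{equation}
Let $\mu,\nu$ be the dilates of $\mu_1,\nu_1$ by $r$. For large $n$ they lie in $\U_k([-1,1])$. They satisfy $W_1(\mu,\nu)\ge At^{-1/2k}$ and $M_k(\mu,\nu)\lesssim r^k$. Also $r\to0$ and $r^k=o(h^{s+1})$.

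Put $U(x)=\int_{-\infty}^xK*(\mu-\nu)$ and $F=K*(\mu+\nu)$. Taylor's theorem with the matching moments, and Proposition \ref{prop:hellinger}(i), give
\begin{equation}\label{eq:U}
|U(x)|\lesssim r^k\sup_{|y-x|\le r}|K^{(k-1)}(y)|,\qquad|U'(x)|\lesssim r^k\sqrt{F(x)} .
\end{equation}

\emph{Step 2. The kernel.} Let $\tau>0$ be small and independent of $n$, with $K\propto(1-|x|)^{2k}$ within $4\tau$ of each endpoint. Let $\chi$ be a smooth cutoff with $0\le\chi\le1$ and $|\chi'|\le2/\tau$, equal to $1$ for $|x|\le1-3\tau$ and to $0$ for $|x|\ge1-2\tau$. Fix a smooth $\varphi$ supported in $(-1,1)$ with $\varphi(0)=1$. Define
\[
V(x)=-k\sum_j\chi(b_j)U(b_j)\,\varphi\Big(\frac{x+ra_1-b_j}w\Big),\qquad\tilde K=K+V' .
\]
The summands have disjoint supports, which lie in $[-1+\tau,1-\tau]$ for large $n$. By \eqref{eq:U},
\[
\|V^{(l)}\|_\infty\lesssim r^kw^{-l}\lesssim r^kh^{-l}+r^{k-l},\qquad l\le k.
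\]
This tends to zero for $l\le\min(s+1,k-1)$, a range that includes $l=1$. If $s=k-1$, then $r=o(h)$, so $V^{(k)}$ is bounded and its support has measure $O(w/h)=o(1)$. In all cases $\|V'\|_*\to0$ and $\|V'\|_\infty\to0$. Since $\int V'=0$, for large $n$ we have $\tilde K\in\mathcal K$, $\tilde K\ge K/2$ and $\|\tilde K-K\|_*\le\eta$.

\emph{Step 3. The Hellinger distance.} By \eqref{eq:residue}, $V(b_j-ra_i)=0$ for $i\ge2$, while $V(b_j-ra_1)=-k\chi(b_j)U(b_j)$. Therefore
\[
\int_{-\infty}^{b_j}\tilde K*(\mu-\nu)=U(b_j)+V*(\mu-\nu)(b_j)=\big(1-\chi(b_j)\big)U(b_j).
\]
Under $\tilde K$, the differences of the bin masses are thus the bin integrals of $G=((1-\chi)U)'$. By the Cauchy--Schwarz inequality and $\tilde K\ge K/2$, with $0/0=0$,
\[
H^2(\mu,\nu)\le2\sum_j\frac{G(B_j)^2}{F(B_j)}\le2\int\frac{G^2}F\le4\int_{|x|\ge1-3\tau}\frac{(U')^2}F+4\int\frac{(\chi'U)^2}F .
\]
Take $n$ so large that $r\le\tau$. The first integrand on the right is $O(r^{2k})$ by \eqref{eq:U}, and it vanishes for $|x|>1+\tau$. The second is supported where $2\tau\le1-|x|\le3\tau$. There $|U|\lesssim r^k\tau^{k+1}$ and $F\gtrsim\tau^{2k}$, so it too is $O(r^{2k})$. Hence
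\[
tH^2(\mu,\nu)\lesssim\tau\,t\,r^{2k}\lesssim\tau A^{2k},
\]
with constants independent of $\tau$. Choosing $\tau$ small enough at the start of Step 2 completes the proof. \qed

\end{document}
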